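\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Kh}{\widehat K}
\newcommand{\G}{\mathsf{G}}
\newcommand{\fa}{\mathsf{a}}
\newcommand{\fb}{\mathsf{b}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\NN}[1]{\|#1\|}
\newcommand{\EN}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\Cqo}{C_{\mathrm{qo}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
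\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\title[Sharp resolution conditions for the Helmholtz $hp$-FEM]{The $hp$ finite element method for the Helmholtz equation is pollution-free at every resolution above $\pi$ points per wavelength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $hp$ finite element method for the Helmholtz equation is known to be quasi-optimal, uniformly in the wavenumber $k$, if $kh/p\le c_1$ and $p\ge c_2\log k$ for suitable constants $c_1$ and $c_2$. We determine these constants. We consider nontrapping problems with smooth coefficients and boundaries, discretized on unstructured curved simplicial meshes, and measure the element size in travel time. Uniform quasi-optimality holds if $c_1<2$ and $c_2I(c_1/2)>1$, where $I(\gamma)=\arcosh(1/\gamma)-\sqrt{1-\gamma^2}$. It fails in general if $c_1\ge2$ or $c_2I(c_1/2)<1$.
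\end{abstract}

\keywords{Helmholtz equation, $hp$-methods, pollution effect, quasi-optimality, points per wavelength}
\subjclass[2020]{65N30, 65N12, 35J05, 41A10}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded domain with a $C^\infty$ boundary, whose components are grouped into three possibly empty sets $\Gamma_D$, $\Gamma_R$ and $\Gamma_\infty$. If present, $\Gamma_\infty$ is a sphere that encloses $\Omega$. Let $A$, $n$ and $\beta$ be real $C^\infty$ functions on $\R^d$, where $A$ takes values in the symmetric positive definite matrices, $n>0$, and $A=\mathrm{Id}$, $n=1$ near and outside $\Gamma_\infty$. For a large wavenumber $k$ we consider the Helmholtz problem
\begin{equation}\label{eq:pde}
\begin{gathered}
-k^{-2}\Div(A\nabla u)-nu=f\quad\text{in }\Omega,\\
u=0\ \text{ on }\Gamma_D,\qquad \nu\cdot A\nabla u=ik\beta u\ \text{ on }\Gamma_R,\qquad \partial_\nu u=T_ku\ \text{ on }\Gamma_\infty,
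\end{gathered}
\end{equation}
where $T_k$ is the outgoing Dirichlet-to-Neumann map. We write $(\cdot,\cdot)$ and $\NN{\cdot}$ for the inner product and the norm of $L^2(\Omega)$, and set
\[
\NN{v}_{m,\omega}^2:=\sum_{j=0}^mk^{-2j}\NN{\nabla^jv}^2_{L^2(\omega)},\qquad \NN{v}_1:=\NN{v}_{1,\Omega}.
\]
With $\X:=\{v\in H^1(\Omega):v|_{\Gamma_D}=0\}$, the weak form of \eqref{eq:pde} asks for $u\in\X$ such that $\fa(u,v)=(f,v)$ for all $v\in\X$, where
\[
\fa(u,v):=\int_\Omega\big(k^{-2}A\nabla u\cdot\nabla\bar v-nu\bar v\big)\dd x-\frac ik\int_{\Gamma_R}\beta u\bar v\dd s-\frac1{k^2}\langle T_ku,v\rangle_{\Gamma_\infty}.
\]
The trace inequality and \cite[Lemma~3.3]{MS10} show that, with $C$ independent of $k\ge1$,
\begin{equation}\label{eq:form}
|\fa(u,v)|\le C\NN u_1\NN v_1,\qquad \re\fa(v,v)\ge\int_\Omega\big(k^{-2}A\nabla v\cdot\nabla\bar v-n|v|^2\big)\dd x.
\end{equation}
Throughout, $k$ ranges over an unbounded set on which the weak problem is uniquely solvable and
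\begin{equation}\label{eq:stab}
\NN u_1\le Ck^M\NN f
\end{equation}
for some $M\ge1$. We call the problem \emph{nontrapping} if $M=1$. This is the case for scattering by nontrapping media and sound-soft obstacles \cite{GSW20}, and for the interior impedance problem \cite{BSW16}. For scattering problems with trapping, \eqref{eq:stab} holds with a larger $M$ for most $k$ \cite{LSW21}.

For finite elements of a fixed degree, a fixed number of unknowns per wavelength does not keep the Galerkin solution quasi-optimal as $k$ grows. This is the pollution effect \cite{BS97}. Melenk and Sauter \cite{MS10,MS11} proved that the $hp$-version is free of it: for constant coefficients and analytic boundaries, the quasi-optimality constant is bounded independently of $k$ if the mesh size $h$ and the degree $p$ satisfy
\begin{equation}\label{eq:MS}
\frac{kh}p\le c_1,\qquad p\ge c_2\log k.
\end{equation}
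Their theorem has been extended to smooth variable coefficients \cite{LSW22}, to such coefficients combined with analytic obstacles \cite{GLSW23}, and to piecewise analytic media \cite{BCM25}. The recent work \cite{GMS26} covers piecewise smooth media with Gevrey regularity at the boundaries, and admits any $c_2>0$. In all of these results $c_1$ is an unspecified, sufficiently small number. More precise information exists in special situations. Gottlieb and Orszag \cite{GO77} observed that polynomial expansions of a sine wave start to converge at $\pi$ modes per wavelength, which corresponds to $c_1=2$. Ainsworth \cite{A04} found the same threshold in the dispersion relation of uniform tensor-product grids. Neither result concerns the stability of a boundary value problem on an unstructured mesh.

Our aim is to decide which pairs $(c_1,c_2)$ are admissible in \eqref{eq:MS}. The answer involves the function
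\begin{equation}\label{eq:I}
I(\gamma):=\arcosh(1/\gamma)-\sqrt{1-\gamma^2},\qquad0<\gamma<1,
\end{equation}
which decreases from $\infty$ to $0$. We measure $h$ in the travel-time metric of the medium, and assume that $h\le k^{-s}$ for some $s>0$. Then we prove that the method is uniformly quasi-optimal on all regular curved simplicial meshes, provided that
\begin{equation}\label{eq:answer}
c_1<2\qquad\text{and}\qquad c_2\,I(c_1/2)>M.
\end{equation}
For nontrapping problems neither inequality can be improved, except possibly to equality in the second one. Thus the rule of $\pi$ points per wavelength is exact, also for variable media and curved boundaries. In contrast to the works above, we need neither analytic nor Gevrey boundaries.

The usual proof of \eqref{eq:MS} cannot reach \eqref{eq:answer}. It needs a small $c_1$ to approximate the non-analytic part of the adjoint solution, and its bounds for the analytic part lose an unknown factor with every derivative. We avoid both losses as follows. After defining the method (Section~\ref{sc:fem}), we study the Helmholtz equation in a half-space (Section~\ref{sc:model}). Its solutions split into a controlled remainder and an entire function of almost minimal exponential type (Section~\ref{sc:split}), and we find the exact rate at which such functions are approximated on a simplex (Section~\ref{sc:poly}). For the general problem (Section~\ref{sc:general}) we make $\fa$ coercive by adding a smoothing operator, as in Galkowski and Spence \cite{GS25}, but we use only frequencies up to slightly more than the local wavenumber. A finite iteration of the half-space splitting then shows that the relevant adjoint solutions are approximated at the rate \eqref{eq:I}, up to the boundary (Proposition~\ref{prop:approx}). This yields both the sufficiency of \eqref{eq:answer} (Theorem~\ref{thm:main}) and its sharpness (Theorem~\ref{thm:sharp} and Corollary~\ref{cor:MS}).

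\section{The $hp$ finite element discretization}\label{sc:fem}

\subsection{Curved meshes and discrete spaces}
Let $\Kh$ be the closed unit simplex, with vertices $\hat v_0=0,\hat v_1,\dots,\hat v_d$ and barycentric coordinates $\lambda_0,\dots,\lambda_d$. By $\PP_p$, $p\ge1$, we denote the complex polynomials of total degree at most $p$. A mesh $\mathcal T$ is a triangulation of $\overline\Omega$ by curved simplices $K=F_K(\Kh)$. Two elements that meet do so in a common subsimplex, on which their maps induce the same barycentric coordinates. With $h_K:=\diam K$, we assume that the $F_K$ are diffeomorphisms such that
\begin{equation}\label{eq:mesh}
\NN{(DF_K)^{-1}}_{L^\infty(\Kh)}\le C_0h_K^{-1},\qquad\NN{D^jF_K}_{L^\infty(\Kh)}\le C_jh_K^j,\quad j\ge1,
\end{equation}
for a fixed sequence $(C_j)_{j\ge0}$. This includes the meshes of \cite{MS10}, but quasi-uniformity is not required. The discrete space is
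\[
\V:=\{v\in\X:\ v\circ F_K\in\PP_p\ \text{ for all }K\in\mathcal T\}.
\]
The travel-time length of a vector $e$ at a point $x$, and the corresponding element size, are
\[
|e|_x:=\big(n(x)\,e\cdot A(x)^{-1}e\big)^{1/2},\qquad\tau_K:=\max_{x,x',x''\in K}|x'-x''|_x.
\]
We put $h:=\max_Kh_K$ and $\tau:=\max_K\tau_K$. These two numbers are comparable, and they coincide if $A=\mathrm{Id}$ and $n=1$.

We write $X\lesssim Y$ if $X\le CY$ for all sufficiently large $k$. The constant, and the threshold for $k$, may depend on the problem \eqref{eq:pde}, on the sequence $(C_j)$, and on the fixed parameters of a statement. They do not depend on $k$, $p$, the particular mesh, or the functions and points under consideration.

Local approximations can be made conforming at a small cost. The proof uses the geometric decomposition of the Bernstein basis; cf.~\cite{AFW09}.

\begin{lemma}\label{lem:glue}
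Let $z\in C^1(\overline\Omega)\cap\X$. Suppose that for every $K$ there is $q_K\in\PP_p$ with $\NN{z\circ F_K-q_K}_{C^1(\Kh)}\le\delta_K$. Then there is $z_h\in\V$ such that $\NN{(z-z_h)\circ F_K}_{C^1(\Kh)}\lesssim p^2\delta_K$ for every $K$.
\end{lemma}

\begin{proof}
Write $q\in\PP_p$ as a homogeneous polynomial of degree $p$ in $\lambda_0,\dots,\lambda_d$, and let $S$ be a subsimplex. Let $E_Sq$ be the sum of the monomials that involve only coordinates of vertices of $S$, and let $B_Sq$ be the sum of those that involve exactly these coordinates. Both depend only on $q|_S$. Moreover $q=\sum_SB_Sq$, and $B_Sq$ vanishes on every subsimplex that does not contain $S$. By homogeneity, $|E_Sq|\le\NN q_{L^\infty(S)}$ on $\Kh$. By inclusion and exclusion, $B_S=\sum_{S'\subset S}\pm E_{S'}$, so that $|B_Sq|\le2^{d+1}\NN q_{L^\infty(S)}$.

For every subsimplex $S$ of the mesh, let $q_S$ be a best uniform approximation of $z|_S$ of degree $p$ in the barycentric coordinates of $S$. Define $z_h\circ F_K:=\sum_{S\subset K}B_Sq_S$. This function is continuous, and it vanishes on $\Gamma_D$ since $q_S=0$ there. We have $\NN{q_S-q_K}_{L^\infty(S)}\le2\delta_K$ for $S\subset K$. Hence $z_h\circ F_K-q_K=\sum_SB_S(q_S-q_K)$ is bounded by $C\delta_K$ on $\Kh$, and Markov's inequality gives the claim.
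\end{proof}

\subsection{Galerkin scheme and resolution conditions}
The Galerkin solution $u_h\in\V$ is defined by
\begin{equation}\label{eq:galerkin}
\fa(u_h,v_h)=(f,v_h)\qquad\forall v_h\in\V.
\end{equation}
Let $\dist(u,\V):=\min_{v_h\in\V}\NN{u-v_h}_1$. The quasi-optimality constant $\Cqo$ is the least number such that
\[
\NN{u-u_h}_1\le\Cqo\dist(u,\V)\qquad\forall f\in L^2(\Omega),
\]
with $\Cqo:=\infty$ if \eqref{eq:galerkin} is singular. For parameters $0<\gamma<1$, $c_2>0$ and $s>0$ we will use the conditions
\begin{equation}\label{eq:res}
k\tau\le2\gamma p,\qquad p\ge c_2\log k,\qquad h\le k^{-s}.
\end{equation}
A wavelength has travel-time length $2\pi/k$, so the first condition asks for $\pi/\gamma$ points per wavelength along a diameter of each element. The third condition, with some $s>0$, follows from the first one as soon as $p\le k^{1-s'}$ for some $s'>0$ and $k$ is large.

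\section{Model problem in a half-space}\label{sc:model}

In this section the wavenumber is $1$, and $\HH:=\{y=(y',t)\in\R^{d-1}\times\R:t>0\}$. By $\hat v(\xi',t)$ we denote the unitary Fourier transform of $v$ with respect to $y'$.

\subsection{Functions of exponential type}
Let $|\nabla^mv|^2:=\sum_{i_1,\dots,i_m}|\partial_{i_1}\cdots\partial_{i_m}v|^2$. For $\Lambda>1$ we define $\E_\Lambda$ as the space of all $v\in C^\infty(\overline\HH)$ with
\[
\EN v_\Lambda^2:=\sum_{m\ge0}\Lambda^{-2m}\NN{\nabla^mv}_{L^2(\HH)}^2<\infty.
\]

\begin{lemma}\label{lem:E}
Let $\Lambda>1$.
\begin{enumerate}
\item[(a)] If $v\in\E_\Lambda$, then $\hat v(\xi',\cdot)=0$ for almost all $|\xi'|\ge\Lambda$. Every smooth $v\in L^2(\HH)$ with this property satisfies
\begin{equation}\label{eq:Enorm}
\EN v_\Lambda^2=\int_{|\xi'|<\Lambda}\sum_{j\ge0}\frac{\Lambda^2\NN{\partial_t^j\hat v(\xi',\cdot)}^2_{L^2(0,\infty)}}{(\Lambda^2-|\xi'|^2)^{j+1}}\dd\xi'.
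\end{equation}
\item[(b)] Every $v\in\E_\Lambda$ extends to an entire function with $|v(\zeta)|\lesssim e^{\Lambda\dist(\zeta,\HH)}\EN v_\Lambda$ for $\zeta\in\C^d$.
\item[(c)] Partial derivatives are bounded operators on $\E_\Lambda$. If $|\eta|\le\delta$ and $\Lambda'>\Lambda+\delta$, then $\EN{e^{i\eta\cdot y}v}_{\Lambda'}\lesssim\EN v_\Lambda$. If $g\in L^2(\R^d)$ has its spectrum in $\{|\xi|\le\Lambda\}$ and $\Lambda'>\Lambda$, then $\EN g_{\Lambda'}\lesssim\NN g_{L^2(\R^d)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Plancherel's theorem gives
\[
\NN{\nabla^mv}^2_{L^2(\HH)}=\int\sum_{j=0}^m\binom mj|\xi'|^{2(m-j)}\NN{\partial_t^j\hat v(\xi',\cdot)}^2_{L^2(0,\infty)}\dd\xi'.
\]
The series $\sum_{m\ge j}\binom mj|\xi'|^{2(m-j)}\Lambda^{-2m}$ equals $\Lambda^2(\Lambda^2-|\xi'|^2)^{-j-1}$ for $|\xi'|<\Lambda$ and diverges otherwise. This proves (a).

The constant in Sobolev's inequality for Hilbert space valued functions does not depend on the target space. Hence $|\nabla^mv(y)|\le C\Lambda^m\EN v_\Lambda$ on $\overline\HH$, with $C$ independent of $m$. Summing the Taylor series at $y$ we obtain $|v(\zeta)|\le Ce^{\Lambda|\zeta-y|}\EN v_\Lambda$, which is (b).

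The first and the last assertion in (c) are immediate. The second one follows from Leibniz' rule, which yields $\NN{\nabla^m(e^{i\eta\cdot y}v)}_{L^2(\HH)}\le(\Lambda+\delta)^m\EN v_\Lambda$.
\end{proof}

\subsection{Splitting of solutions}\label{sc:split}
We consider the equation
\begin{equation}\label{eq:flat}
-\Delta v-v=g_1+g_2\qquad\text{in }\DD
\end{equation}
in three situations, which model $\Gamma_D$, $\Gamma_R$ and $\Gamma_\infty$, respectively:
\begin{enumerate}
\item[(D)] $\DD=\HH$, $v\in H^2(\HH)$, and $v=0$ at $t=0$;
\item[(R)] $\DD=\HH$, $v\in H^2(\HH)$, and $\partial_tv+i\beta_0v=\psi_1+\psi_2$ at $t=0$, where $\beta_0\in\R$;
\item[(T)] $\DD=\HH\cup(-\HH)$, and $v\in H^2(\R^d)$.
\end{enumerate}
In the cases (D) and (T) we put $\psi_1=\psi_2=0$. In the case (T), the spaces $\E_\Lambda$ and $H^m(\DD)$ are taken on each of the two half-spaces separately.

\begin{proposition}[Half-space splitting]\label{prop:split}
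Let $\Lambda>1$, and define $\Lambda'>\Lambda$ by $\Lambda'^2-1=3(\Lambda^2-1)$. Suppose that $g_1,\psi_1\in\E_\Lambda$, $g_2\in L^2(\DD)$ and $\psi_2\in H^1(\DD)$. Then every solution of \eqref{eq:flat} can be written as $v=v_1+v_2$, where
\begin{align*}
\EN{v_1}_{\Lambda'}&\lesssim\NN v_{H^1(\DD)}+\EN{g_1}_\Lambda+\NN{g_2}_{L^2(\DD)},\\
\NN{v_2}_{H^2(\DD)}&\lesssim\NN{g_2}_{L^2(\DD)}+\NN{\psi_2}_{H^1(\DD)}.
\end{align*}
The constants depend only on $\Lambda$ and $d$.
\end{proposition}

\begin{proof}
We use the superscripts lo and hi for the parts of a function with $|\xi'|\le\Lambda$ and $|\xi'|>\Lambda$, respectively. By Lemma~\ref{lem:E}(a), $g_1^{\rm hi}=\psi_1^{\rm hi}=0$.

We first show that $v^{\rm hi}$ obeys the bound claimed for $v_2$. In the case (T) this follows by the Fourier transform on $\R^d$, because $|\xi|^2-1\gtrsim1+|\xi|^2$ for $|\xi'|>\Lambda$. In the other cases let $\varrho:=(|\xi'|^2-1)^{1/2}$, which is comparable to $1+|\xi'|$. Put $X(w)^2:=\NN{\partial_tw}^2+\varrho^2\NN w^2$, with norms in $L^2(0,\infty)$, and note that $|w(0)|^2\le X(w)^2/\varrho$. We test $-\partial_t^2\hat v+\varrho^2\hat v=\hat g_2$ with $\hat v$ and take real parts. The term with $\beta_0$ drops out, and we obtain
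\[
\varrho X(\hat v)\le\NN{\hat g_2}+X(\hat\psi_2),\qquad\NN{\partial_t^2\hat v}\le\varrho X(\hat v)+\NN{\hat g_2}.
\]
Squaring and integrating over $|\xi'|>\Lambda$ gives the bound.

For $v^{\rm lo}$ we use no boundary condition, so it suffices to work on $\HH$. Extend $g_2^{\rm lo}$ by zero to $\R^d$, and let $g_3$ be its part with $|\xi|\le\Lambda$. Let $v_3$ be the result of applying the multiplier $(|\xi|^2-1)^{-1}$ to $g_2^{\rm lo}-g_3$. Then $\NN{v_3}_{H^2(\R^d)}+\EN{g_3}_{\Lambda'}\lesssim\NN{g_2}_{L^2(\DD)}$. We set
\[
v_1:=v^{\rm lo}-v_3,\qquad v_2:=v^{\rm hi}+v_3,\qquad g:=g_1+g_3.
\]
The function $\hat v_1$ vanishes for $|\xi'|>\Lambda$, and $\partial_t^2\hat v_1=(|\xi'|^2-1)\hat v_1-\hat g$. For $|\xi'|\le\Lambda$, the number $T^2:=\Lambda'^2-|\xi'|^2$ satisfies
\[
2(\Lambda^2-1)\le T^2\le\Lambda'^2,\qquad\frac{\big||\xi'|^2-1\big|}{T^2}\le\theta:=\max\Big\{\frac1{\Lambda'^2},\frac12\Big\}<1.
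\]
Consequently, $x_j:=T^{-j}\NN{\partial_t^j\hat v_1}$ and $y_j:=T^{-j}\NN{\partial_t^j\hat g}$ obey $x_{j+2}\le\theta x_j+T^{-2}y_j$. It follows that $\sum_jx_j^2\lesssim x_0^2+x_1^2+\sum_jy_j^2$. We integrate over $\xi'$ and apply \eqref{eq:Enorm} with $\Lambda'$ in place of $\Lambda$. This gives $\EN{v_1}_{\Lambda'}\lesssim\NN{v_1}_{H^1(\HH)}+\EN g_{\Lambda'}$, as required.
\end{proof}

\subsection{Polynomial approximation}\label{sc:poly}
For $\sigma>0$ consider the bounded convex set
\[
D_\sigma:=\Big\{\zeta\in\C^d:\ \sum_{i=0}^d|\lambda_i(\zeta)|<\cosh\sigma\Big\}\supset\Kh.
\]
By a formula of Baran \cite{B88}, see also \cite[Section~5.4]{K91}, the pluricomplex Green function of $\Kh$ is $\arcosh\sum_i|\lambda_i|$. The Bernstein--Walsh--Siciak theorem \cite{S62} therefore states that the best uniform approximation error $e_p(\phi)$ on $\Kh$ of a function $\phi$ holomorphic in $D_\sigma$ satisfies $\limsup_pe_p(\phi)^{1/p}\le e^{-\sigma}$. By the uniform boundedness principle, $e_p(\phi)\lesssim e^{-\sigma'p}\sup_{D_\sigma}|\phi|$ for every $\sigma'<\sigma$. Applying Markov's inequality to the differences of consecutive best approximations, and subtracting $\phi(0)$, we obtain
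\begin{equation}\label{eq:siciak}
\min_{q\in\PP_p}\NN{\phi-q}_{C^1(\Kh)}\lesssim e^{-\sigma'p}\sup_{D_\sigma}|\nabla\phi|,\qquad0<\sigma'<\sigma.
\end{equation}
The following observation is the reason why only the diameter of an element matters.

\begin{lemma}\label{lem:geom}
Let $\Phi_1$ be a real affine map of $\R^d$, extended to $\C^d$. Then
\[
\dist\big(\Phi_1(\zeta),\Phi_1(\Kh)\big)\le\tfrac12\diam\Phi_1(\Kh)\,\sinh\sigma\qquad\forall\zeta\in D_\sigma.
\]
\end{lemma}

\begin{proof}
Write $\lambda_i=\lambda_i(\zeta)$, and omit the indices with $\lambda_i=0$. Put $\ell:=\sum_i|\lambda_i|$, $w_i:=|\lambda_i|/\ell$ and $Y_i:=\lambda_i/w_i$. The $w_i$ are probability weights, and $\sum_iw_iY_i=1$, $|Y_i|=\ell$. Hence $\sum_iw_i|Y_i-1|^2=\ell^2-1\le\sinh^2\sigma$. With $P_i:=\Phi_1(\hat v_i)$ and $P:=\sum_iw_iP_i\in\Phi_1(\Kh)$, we have
\[
\Phi_1(\zeta)-P=\sum_iw_i(Y_i-1)(P_i-P).
\]
A real random variable with values in an interval of length $L$ has variance at most $L^2/4$. Applying this to the real and imaginary parts of $\xi\cdot P_i$, for a unit vector $\xi\in\C^d$, we find that $\sum_iw_i|\xi\cdot(P_i-P)|^2\le\frac14(\diam\Phi_1(\Kh))^2$. The Cauchy--Schwarz inequality now gives the result.
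\end{proof}

\begin{proposition}[Approximation on a simplex]\label{prop:simplex}
Let $0<\gamma<1$, $\sigma:=\arcosh(1/\gamma)$ and $\varepsilon>0$. There are $\Lambda>1$ and $\delta>0$ with the following property. Let $\Phi_1$ be a real affine map and $\Psi:\C^d\to\C^d$ a polynomial map such that
\[
\diam\Phi_1(\Kh)\le(2\gamma+\delta)p,\qquad\sup_{\Kh}\dist(\Phi_1,\HH)\le\delta p,\qquad\sup_{D_\sigma}|\Psi-\Phi_1|\le\delta p.
\]
Then, for all $Z\in\E_\Lambda$,
\[
\min_{q\in\PP_p}\NN{Z\circ\Psi-q}_{C^1(\Kh)}\lesssim e^{-p(I(\gamma)-\varepsilon)}\EN Z_\Lambda\sup_{D_\sigma}|D\Psi|.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:geom}, $\dist(\Psi,\HH)\le p\big((\gamma+\delta/2)\sinh\sigma+2\delta\big)$ on $D_\sigma$. We apply Lemma~\ref{lem:E}(b) to $\nabla Z$. For $\Lambda$ close to $1$ and small $\delta$ this gives
\[
\sup_{D_\sigma}|\nabla(Z\circ\Psi)|\lesssim e^{p(\gamma\sinh\sigma+\varepsilon/2)}\EN Z_\Lambda\sup_{D_\sigma}|D\Psi|.
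\]
It remains to use \eqref{eq:siciak} with $\sigma'\ge\sigma-\varepsilon/2$, and to note that $\sigma-\gamma\sinh\sigma=I(\gamma)$.
\end{proof}

Plane waves show that this rate is exact. For $\omega\in\R^d$ let $\osc\omega:=\max_{i,j}|\omega\cdot(\hat v_i-\hat v_j)|$.

\begin{lemma}\label{lem:lower}
Let $0<\gamma<1$ and $\varepsilon>0$. If $p$ is sufficiently large and $2\gamma(p+1)\le\osc\omega\le2p$, then
\[
\min_{q\in\PP_p}\NN{e^{i\omega\cdot x}-q}_{L^2(\Kh)}\ge e^{-p(I(\gamma)+\varepsilon)}.
\]
\end{lemma}

\begin{proof}
Let $E$ be the minimum and $q$ the minimizer. Fix an integer $L\ge2e^2$ with $L>I(\gamma)+\varepsilon$. Since $|\omega\cdot x|\le2p$ on $\Kh$, the Taylor polynomial of degree $Lp-1$ approximates $e^{i\omega\cdot x}$ to within $(2p)^{Lp}/(Lp)!\le e^{-Lp}$. Nikolskii's inequality for the difference of this polynomial and $q$ yields
\[
\NN{e^{i\omega\cdot x}-q}_{L^\infty(\Kh)}\lesssim p^d(E+e^{-Lp}).
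\]
On a suitable edge, parametrized by $s\in[-1,1]$, the wave is a unimodular multiple of $e^{iws}$ with $w=\frac12\osc\omega$. The functional $\phi\mapsto\frac1\pi\int_0^\pi\phi(\cos\vartheta)\cos((p+1)\vartheta)\dd\vartheta$ annihilates polynomials of degree $p$, and maps $e^{iws}$ to $i^{p+1}J_{p+1}(w)$. The Bessel function $J_{p+1}$ is positive and increasing on $(0,p+1]$. Therefore the left-hand side above is at least $J_{p+1}(\gamma(p+1))$. The claim follows from Debye's formula \cite[Section~8.4]{W44},
\[
J_m(\gamma m)\sim\big(2\pi m\sqrt{1-\gamma^2}\big)^{-1/2}e^{-mI(\gamma)},\qquad m\to\infty.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:below}
Below $\pi$ points per wavelength there is no convergence at all. Let $\partial_{ij}:=(\hat v_i-\hat v_j)\cdot\nabla$. The operator $\mathcal L:=-\sum_{i<j}\partial_{ij}\lambda_i\lambda_j\partial_{ij}$ is symmetric on $C^\infty(\Kh)$ and has the eigenvalue $m(m+d)$ on the orthogonal polynomials of degree $m$ \cite{BrS00}. For fixed $\omega\ne0$ and $\phi_p:=e^{ip\omega\cdot x}$ we have, as $p\to\infty$,
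\[
p^{-2l}(\mathcal L^l\phi_p,\phi_p)_{L^2(\Kh)}\to\int_{\Kh}W^l\dd x,\qquad W:=\sum_{i<j}\lambda_i\lambda_j\big(\omega\cdot(\hat v_i-\hat v_j)\big)^2,
\]
for every $l\ge0$. Hence the spectral measure of $p^{-2}\mathcal L$ associated with $\phi_p$ converges weakly to the distribution of $W$. The squared $L^2$-distance of $\phi_p$ from $\PP_p$ thus tends to the volume of $\{W>1\}$. If $\osc\omega>2$, then $W>1$ near the midpoint of an edge, and this volume is positive.
\end{remark}

\section{Helmholtz problems in smooth domains}\label{sc:general}

We transfer the results of Section~\ref{sc:model} by means of charts. There is $r_0>0$ such that every ball $B(x_0,r_0)$, $x_0\in\overline\Omega$, meets at most one of $\Gamma_D$, $\Gamma_R$, $\Gamma_\infty$, and carries a diffeomorphism $\kappa=\kappa_{x_0}$ with
\begin{equation}\label{eq:chart}
\kappa^{-1}(\HH)=\Omega\cap B(x_0,r_0),\qquad D\kappa(x_0)A(x_0)D\kappa(x_0)^\top=n(x_0)\,\mathrm{Id}.
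\end{equation}
All derivatives of $\kappa$ and $\kappa^{-1}$ are bounded uniformly in $x_0$. Indeed, if the ball does not meet $\partial\Omega$, an affine map will do. Otherwise we flatten the boundary by a chart from a finite atlas, and compose it with a linear map that preserves $\HH$. The second condition in \eqref{eq:chart} means that $|D\kappa(x_0)e|=|e|_{x_0}$ for all $e$.

Given $0<b\le\frac12$ and a radius $r$ with
\begin{equation}\label{eq:r}
k^{b-1}\le r\le k^{-b},
\end{equation}
we use the variable $y=k\kappa(x)$, and put $R:=kr\ge k^b$. A smooth function $m$ of $y\in\R^d$ is called \emph{slowly varying} if it is supported in the image of $B(x_0,2r)$ and $|\partial^\alpha m|\lesssim R^{-|\alpha|}$ for all $\alpha$.

\subsection{Coercivity up to band-limited terms}

\begin{lemma}\label{lem:G}
For every $\Lambda_0>1$ there is a linear map $\G:L^2(\Omega)\to C_c^\infty(\R^d)$, depending on $k$, which commutes with complex conjugation and has the following properties.
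\begin{enumerate}
\item[(a)] The form $(\G v,w)$ is Hermitian and nonnegative. With $|v|_\G^2:=(\G v,v)$ we have $\NN{\G v}_{l,\R^d}\lesssim|v|_\G\lesssim\NN v$ for every $l\ge0$.
\item[(b)] The form $\fb(v,w):=\fa(v,w)+(\G v,w)$ satisfies $\NN v_1^2\lesssim\re\fb(v,v)$ on $\X$.
\item[(c)] If $m$ is slowly varying, then the part of $y\mapsto m(y)(\G v)(\kappa^{-1}(y/k))$ with frequencies $|\eta|>\Lambda_0$ has $L^2(\R^d)$-norm $\lesssim k^{-J}|v|_\G$, for every $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varrho:=\Lambda_0^{1/4}>1$. Choose finitely many charts $\kappa_j=\kappa_{x_j}$ and real $\varphi_j\in C_c^\infty(B(x_j,r_0))$, independent of $k$, with $\sum_j\varphi_j^2=1$ on $\overline\Omega$. We take the supports so small that, on the support of $\varphi_j$,
\[
\varrho^{-1}|e|_x\le|D\kappa_j(x)e|\le\varrho|e|_x,
\]
and the weight $n/|\det D\kappa_j|$ varies by a factor of at most $\varrho$. Let $C_*$ be an upper bound for all of these weights. For $v\in L^2(\Omega)$, let $v_j$ be the even extension of $(\varphi_jv)\circ\kappa_j^{-1}$ from $\HH$ to $\R^d$. Let $Q$ be the Fourier projection onto $\{|\xi|\le\varrho^2k\}$, and define
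\[
\G v:=4C_*\sum_j\varphi_j\,|\det D\kappa_j|\,(Qv_j)\circ\kappa_j.
\]
Since $Q$ preserves evenness, $(\G v,w)=4C_*\sum_j(Qv_j,Qw_j)_{L^2(\HH)}$. This implies (a).

For $v\in\X$ we have $\NN{v_j}^2_{L^2(\HH)}\le\NN{Qv_j}^2_{L^2(\HH)}+\varrho^{-4}k^{-2}\NN{\nabla v_j}^2_{L^2(\HH)}$. Changing variables gives
\[
\int_\Omega n|\varphi_jv|^2\dd x\le C_*\NN{Qv_j}^2_{L^2(\HH)}+\frac1{\varrho k^2}\int_\Omega A\nabla(\varphi_jv)\cdot\nabla(\varphi_j\bar v)\dd x.
\]
Put $X:=k^{-2}\int_\Omega A\nabla v\cdot\nabla\bar v\dd x$ and $Y:=\int_\Omega n|v|^2\dd x$. Summing over $j$, and using $\sum_j\varphi_j\nabla\varphi_j=0$, we get $Y\le\frac14|v|_\G^2+\varrho^{-1}X+Ck^{-2}Y$. For large $k$ this implies $Y\le\frac12|v|_\G^2+\theta X$ with $\theta:=\varrho^{-1/2}<1$. By \eqref{eq:form},
\[
\re\fb(v,v)\ge X-Y+|v|_\G^2\ge(1-\theta)\big(X+\tfrac12|v|_\G^2\big)\ge(1-\theta)\max\{X,Y\},
\]
which is (b).

For (c), write $Qv_j(x)=\int_{|\xi|\le\varrho^2}e^{ik\xi\cdot x}c_j(\xi)\dd\xi$, where $\NN{c_j}_{L^1}\lesssim k^{d/2}|v|_\G$. Put $\Xi:=\kappa_j\circ\kappa^{-1}$ and substitute $y=k\kappa(x_0)+Rs$. The contribution of one $\xi$ to the Fourier transform at $\eta$ is $R^d$ times an integral over $s$. Its amplitude lies in a bounded subset of $C_c^\infty(\R^d)$, and its phase is
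\[
R\big(r^{-1}\xi\cdot\Xi(\kappa(x_0)+rs)-\eta\cdot s\big).
\]
The gradient of the bracket is $D\Xi^\top\xi-\eta$, and its higher derivatives are bounded. On the support of the amplitude, $|D\Xi^\top\xi|\le\varrho^3(1+Cr)$. Thus, for $|\eta|>\Lambda_0=\varrho^4$ and large $k$, the gradient has modulus $\gtrsim|\eta|$. Repeated integration by parts bounds the integral by $C_l(R|\eta|)^{-l}$ for every $l$. Since $R\ge k^b$, this proves (c).
\end{proof}

\subsection{Approximation of solutions with band-limited sources}
The central estimate of this paper concerns functions $z\in\X$ which, for some $v\in L^2(\Omega)$, satisfy
\begin{equation}\label{eq:z}
\fa(z,w)=(\G v,w)\qquad\forall w\in\X.
\end{equation}

\begin{proposition}[Approximation at the sharp rate]\label{prop:approx}
Let $0<\gamma<1$, $c_2,s>0$ and $0<\mu<c_2I(\gamma)$. There is $\Lambda_0>1$ such that, with $\G$ from Lemma~\ref{lem:G} and under the conditions \eqref{eq:res}, every solution of \eqref{eq:z} satisfies
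\begin{equation}\label{eq:approx}
\dist(z,\V)\lesssim k^{-\mu}\big(\NN z+|v|_\G\big).
\end{equation}
The same holds if $\fa(w,z)=(w,\G v)$ for all $w\in\X$.
\end{proposition}

We postpone the proof, and first describe $z$ locally. Put $N:=\NN z+|v|_\G$, and let $r$ be as in \eqref{eq:r}. By \eqref{eq:form} we have $\NN z_1\lesssim N$. We continue $z$ beyond $\Gamma_\infty$ as an outgoing solution of the homogeneous equation, and let $\Omega_r$ be the union of $\Omega$ and the $2r$-neighborhood of $\Gamma_\infty$, with $\Gamma_\infty$ itself removed. The moduli of the Hankel functions decrease on $(0,\infty)$, by Nicholson's formula \cite[Section~13.73]{W44}. Hence the squared $L^2$-norm of $z$ on the outer shell of width $3r$ is $\lesssim r\NN z^2_{L^2(\Gamma_\infty)}\lesssim RN^2$. We apply the local elliptic estimates for Dirichlet, Robin and transmission problems on balls of radius comparable to $1/k$, where their constants are independent of $k$ after rescaling. Together with Lemma~\ref{lem:G}(a) they give
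\begin{equation}\label{eq:elliptic}
\NN z_{l,\Omega_r}\lesssim R^{1/2}N\qquad\text{for every }l\ge0.
\end{equation}
For $x_0\in\overline\Omega$ and $B:=B(x_0,2r)$ we define
\begin{equation}\label{eq:Nloc}
N(x_0):=k^{d/2}\big(\NN z_{2,\Omega_r\cap B}+\NN{\G v}_{L^2(B)}\big)+N\lesssim k^{(d+1)/2}N.
\end{equation}

\begin{lemma}\label{lem:local}
Let $\Lambda>1$, $0<b\le\frac12$ and $J>0$. There is $\Lambda_0>1$ such that the following holds for every solution of \eqref{eq:z}, every $r$ as in \eqref{eq:r}, and every $x_0\in\overline\Omega$. For $x\in\overline\Omega$ with $|x-x_0|\le r$ we have $z(x)=Z_1(k\kappa(x))+Z_2(k\kappa(x))$, where
\[
\EN{Z_1}_\Lambda\lesssim N(x_0),\qquad\NN{Z_2}_{W^{1,\infty}(\HH)}\lesssim k^{-J}N.
\]
\end{lemma}

\begin{proof}
Fix an integer $L$ with $Lb\ge2J+d+1$, and define
\[
\Lambda_l^2:=1+6^{l-L}(\Lambda^2-1),\qquad0\le l\le L.
\]
This specifies $\Lambda_0$, and $\Lambda_L=\Lambda$. Let $Z$ and $g$ denote $z$ and $n^{-1}\G v$ in the variable $y$. If the chart meets $\Gamma_R$ or $\Gamma_\infty$, we are in the case (R) or (T) of Section~\ref{sc:split}, respectively. Otherwise we are in the case (D).

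In the variable $y$, the equation divided by $n$ has the principal coefficient matrix $n^{-1}D\kappa AD\kappa^\top$, which is a smooth function of $y/k$ and equals $\mathrm{Id}$ at $x_0$. Its first-order coefficients carry a factor $1/k\le r$. Thus, on the image of $B(x_0,2r)$,
\[
-\Delta Z-Z=1_\HH g+\sum_{|\alpha|\le2}c_\alpha\partial^\alpha Z\quad\text{in }\DD,\qquad|\partial^{\alpha'}c_\alpha|\lesssim rR^{-|\alpha'|}.
\]
For the same reason the Robin condition becomes $\partial_tZ+i\beta_0Z=\sum_{|\alpha|\le1}c'_\alpha\partial^\alpha Z$, with a real constant $\beta_0$ and with coefficients $c'_\alpha$ that obey the same bounds.

Choose slowly varying cutoff functions $\chi_0,\dots,\chi_L$ that equal $1$ on the image of $B(x_0,r)$, with $\chi_l=1$ near the support of $\chi_{l+1}$. Put $U_l:=\chi_lZ$. Since $r\le k^{-b}$ and $1/R\le k^{-b}$, we obtain
\begin{equation}\label{eq:step}
-\Delta U_{l+1}-U_{l+1}=1_\HH\chi_{l+1}g+k^{-b}\sum_{|\alpha|\le2}m_\alpha\partial^\alpha U_l\qquad\text{in }\DD,
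\end{equation}
and, in the case (R),
\begin{equation}\label{eq:stepbc}
\partial_tU_{l+1}+i\beta_0U_{l+1}=k^{-b}\sum_{|\alpha|\le1}m'_\alpha\partial^\alpha U_l\qquad\text{at }t=0,
\end{equation}
with slowly varying $m_\alpha$ and $m_\alpha'$. The conditions (D) and (T) are preserved by the cutoff. We show by induction that
\begin{equation}\label{eq:induction}
U_l=U_l'+U_l'',\qquad\EN{U_l'}_{\Lambda_l}\lesssim N(x_0),\qquad\NN{U_l''}_{H^2(\DD)}\lesssim k^{-lb}N(x_0).
\end{equation}
Note that $\NN{U_l}_{H^2(\DD)}\lesssim N(x_0)$ for all $l$. In particular we may take $U_0':=0$.

Assume \eqref{eq:induction} for some $l<L$. Let $\widetilde\Lambda^2:=1+2(\Lambda_l^2-1)$ and $\delta:=(\widetilde\Lambda-\Lambda_l)/2$. We split a slowly varying $m$ into the parts $m^\flat$ and $m^\sharp$ with frequencies $|\eta|\le\delta$ and $|\eta|>\delta$. The Fourier transform of $m^\flat$ is bounded in $L^1$, and $\NN{m^\sharp}_{W^{1,\infty}}$ decays faster than any power of $R$, and hence of $k$. Consider
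\[
m\,\partial^\alpha U_l=m^\flat\partial^\alpha U_l'+\big(m^\sharp\partial^\alpha U_l'+m\,\partial^\alpha U_l''\big).
\]
By Lemma~\ref{lem:E}(c), the first term has $\E_{\widetilde\Lambda}$-norm $\lesssim N(x_0)$. The bracket has $H^{2-|\alpha|}(\DD)$-norm $\lesssim k^{-lb}N(x_0)$. Likewise, the part of $\chi_{l+1}g$ with frequencies $|\eta|\le\Lambda_0$ has $\E_{\widetilde\Lambda}$-norm $\lesssim N(x_0)$, and by Lemma~\ref{lem:G}(c) the rest has $L^2$-norm $\lesssim k^{-(l+1)b}N$. Therefore Proposition~\ref{prop:split} applies to \eqref{eq:step} and \eqref{eq:stepbc}, with $\widetilde\Lambda$ in place of $\Lambda$, and with $g_2$ and $\psi_2$ of size $k^{-(l+1)b}N(x_0)$. Since $3(\widetilde\Lambda^2-1)=\Lambda_{l+1}^2-1$, it gives \eqref{eq:induction} for $l+1$.

Let $Z_1$ and $Z_2$ be the restrictions of $U_L'$ and $U_L''$ to $\HH$. By \eqref{eq:elliptic} and \eqref{eq:Nloc}, the function $Z_2=U_L-Z_1$ has $H^{2d+2}(\HH)$-norm $\lesssim k^{(d+1)/2}N$. Sobolev's inequality and interpolation yield
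\[
\NN{Z_2}_{W^{1,\infty}(\HH)}\lesssim\NN{Z_2}_{L^2(\HH)}^{1/2}\NN{Z_2}_{H^{2d+2}(\HH)}^{1/2}\lesssim k^{(d+1-Lb)/2}N\le k^{-J}N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
The last assertion follows from the first one by complex conjugation. We may assume that $p\le k$. Otherwise we pass to the subspace of degree $\lfloor k\rfloor$, for which \eqref{eq:res} still holds if $k$ is large. Choose $\varepsilon>0$ and $0<b\le\min\{s,\frac12\}$ such that
\[
c_2\big(I(\gamma)-2\varepsilon\big)-\tfrac12b(d+1)\ge\mu.
\]
Take $\sigma$, $\Lambda$ and $\delta$ from Proposition~\ref{prop:simplex}, put $J:=\mu+3$, and take $\Lambda_0$ from Lemma~\ref{lem:local}. The radius $r:=\max\{h,k^{b-1}\}$ satisfies \eqref{eq:r}. Since $kh\lesssim p$, we have $R\lesssim pk^b$.

Fix $K\in\mathcal T$, and apply Lemma~\ref{lem:local} at $x_K:=F_K(0)$. The map $\Phi:=k\kappa\circ F_K$ sends $\Kh$ into $\overline\HH$, and $z\circ F_K=(Z_1+Z_2)\circ\Phi$. By \eqref{eq:mesh} we have $|D^j\Phi|\lesssim kh_K^j$ for $j\ge1$. Let $\Phi_j$ be the Taylor polynomial of $\Phi$ of degree $j$ at $0$. Fix an integer $j$ with $js\ge J+(d+3)/2$, and let $\Psi:=\Phi_j$. Then
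\[
\sup_{\Kh}|\Phi-\Phi_1|+\sup_{D_\sigma}|\Psi-\Phi_1|\lesssim kh_K^2,\qquad\diam\Phi_1(\Kh)\le k\tau_K+Ckh_K^2,
\]
where the second bound uses \eqref{eq:chart}. As $kh_K^2\lesssim pk^{-s}$, the hypotheses of Proposition~\ref{prop:simplex} hold for large $k$. Moreover, $\sup_{D_\sigma}|D\Psi|\lesssim kh_K$.

Next, $\NN{\Phi-\Psi}_{C^1(\Kh)}\lesssim kh_K^{j+1}\le1$. By Lemma~\ref{lem:E}(b) and \eqref{eq:Nloc} it follows that, on $\Kh$,
\[
|\nabla(z\circ F_K-Z_1\circ\Psi)|\lesssim kh_K\big(\NN{\nabla Z_2}_{L^\infty(\HH)}+kh^j\EN{Z_1}_\Lambda\big)\lesssim kh_K\,k^{-J}N.
\]
We add the value of $z\circ F_K-Z_1\circ\Psi$ at $0$ to the polynomial from Proposition~\ref{prop:simplex}. This gives $q_K\in\PP_p$ with
\[
\NN{z\circ F_K-q_K}_{C^1(\Kh)}\lesssim kh_K\,\varepsilon_K,\qquad\varepsilon_K:=e^{-p(I(\gamma)-\varepsilon)}N(x_K)+k^{-J}N.
\]
Lemma~\ref{lem:glue} and a change of variables produce $z_h\in\V$ with
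\[
\NN{z-z_h}_1^2\lesssim p^4\sum_K|K|\big(1+(kh_K)^2\big)\varepsilon_K^2\lesssim p^6\sum_K|K|\varepsilon_K^2.
\]
For any point $x$, the elements with $x\in B(x_K,2r)$ lie in $B(x,3r)$, and so their total volume is $\lesssim r^d$. Together with \eqref{eq:elliptic} this shows that $\sum_K|K|N(x_K)^2\lesssim R^{d+1}N^2$. Hence
\begin{align*}
\NN{z-z_h}_1&\lesssim p^3\Big((pk^b)^{(d+1)/2}e^{-p(I(\gamma)-\varepsilon)}+k^{-J}\Big)N\\
&\lesssim\Big(k^{b(d+1)/2}e^{-p(I(\gamma)-2\varepsilon)}+k^{-\mu}\Big)N,
\end{align*}
and $p\ge c_2\log k$ yields \eqref{eq:approx}.
\end{proof}

\subsection{Quasi-optimality}
We combine Proposition~\ref{prop:approx} with the duality argument of Schatz \cite{S74}, in the elliptic projection form developed in \cite{DW15,GS25}.

\begin{theorem}[Quasi-optimality above $\pi$ points per wavelength]\label{thm:main}
Let $0<\gamma<1$ and $c_2,s>0$, let $M$ be as in \eqref{eq:stab}, and suppose that $M/2<\mu<c_2I(\gamma)$. There are $k_0$ and $C$ such that, for all $k\ge k_0$ and all meshes and degrees satisfying \eqref{eq:mesh} and \eqref{eq:res}, the Galerkin problem \eqref{eq:galerkin} is uniquely solvable and
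\[
\Cqo\le C\big(1+k^{M-\mu}\big).
\]
In particular, if $c_2I(\gamma)>M$, then $\Cqo$ is bounded independently of $k\ge k_0$, of $p$, and of the mesh.
\end{theorem}

\begin{proof}
Let $\G$ be as in Proposition~\ref{prop:approx}, and let $\fb$ be the coercive form from Lemma~\ref{lem:G}. Consider any $e\in\X$ with $\fa(e,v_h)=0$ for all $v_h\in\V$. Define $z\in\X$ and $z_h\in\V$ by
\[
\fa(w,z)=(w,\G e)\quad\forall w\in\X,\qquad\fb(w_h,z-z_h)=0\quad\forall w_h\in\V,
\]
and put $\zeta:=z-z_h$. The bound \eqref{eq:stab}, applied to $\bar z$, gives $\NN z\lesssim k^M|e|_\G$. C\'ea's lemma and \eqref{eq:approx} then yield
\[
\NN\zeta_1\lesssim k^{M-\mu}|e|_\G.
\]
Next, let $\phi\in\X$ solve $\fb(\phi,w)=(\G\zeta,w)$ for all $w\in\X$. Then $\NN\phi_1\lesssim|\zeta|_\G$, and $\phi$ satisfies \eqref{eq:z} with $v=\zeta-\phi$. Hence $\dist(\phi,\V)\lesssim k^{-\mu}|\zeta|_\G$. Since $|\zeta|_\G^2=\fb(\phi-w_h,\zeta)$ for all $w_h\in\V$, we infer that
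\[
|\zeta|_\G\lesssim k^{-\mu}\NN\zeta_1\lesssim k^{M-2\mu}|e|_\G.
\]
For every $v_h\in\V$ we now have
\[
|e|_\G^2=\fa(e,\zeta)=\fb(e-v_h,\zeta)-(\G e,\zeta)\lesssim k^{M-\mu}\NN{e-v_h}_1|e|_\G+k^{M-2\mu}|e|_\G^2.
\]
As $2\mu>M$, the last term can be absorbed for large $k$. Thus $|e|_\G\lesssim k^{M-\mu}\dist(e,\V)$. Finally, $\NN e_1^2\lesssim\re\fa(e,e-v_h)+|e|_\G^2$ by coercivity, and so
\[
\NN e_1\lesssim\big(1+k^{M-\mu}\big)\dist(e,\V).
\]
For $e\in\V$ this shows that \eqref{eq:galerkin} is nonsingular. For $e=u-u_h$ it is the asserted bound.
\end{proof}

\subsection{Sharpness of the resolution conditions}
A lower bound in terms of $\tau$ can only be expected if elements of nearly maximal size are not too rare. We call a sequence of meshes \emph{saturated} if, for every $\delta>0$, the total volume of the elements with $\tau_K\ge(1-\delta)\tau$ has a positive lower limit. For fixed $p$, lower bounds on the approximation of oscillatory functions were obtained in \cite{G25}. Here Lemma~\ref{lem:lower} takes their place.

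\begin{theorem}[Growth of the quasi-optimality constant]\label{thm:sharp}
Consider wavenumbers $k\to\infty$, degrees $p$, and a saturated sequence of meshes satisfying \eqref{eq:mesh}, such that
\[
\frac{k\tau}{2p}\to\gamma\in(0,1),\qquad\frac p{\log k}\to c_2>0,\qquad\mu_0:=c_2I(\gamma)<1.
\]
Then $\Cqo\ge k^{\min\{\mu_0,1-\mu_0\}-o(1)}$. If the problem is nontrapping and $\mu_0>\frac12$, then $\Cqo=k^{1-\mu_0+o(1)}$.
\end{theorem}

\begin{proof}
Fix $0<\mu<\mu_0$. For large $k$ the conditions \eqref{eq:res} hold with $s=\frac12$, a slightly larger $\gamma$ and a slightly smaller $c_2$. Hence \eqref{eq:approx} is available. Fix also $\gamma_-\in(0,\gamma)$ and $\varepsilon,\delta>0$ such that
\[
\mu_+:=c_2\big(I(\gamma_-)+2\varepsilon\big)<1,\qquad(1-\delta)^2\gamma>\gamma_-,\qquad\delta<1.
\]

We first construct a wave that $\V$ approximates poorly. By the method of characteristics, the eikonal equation $A\nabla\Theta\cdot\nabla\Theta=n$ has a smooth real solution near any point, with any gradient at that point which is compatible with the equation. Every solution satisfies $|\nabla\Theta(x)\cdot e|\le|e|_x$. Each point of $\Omega$ is therefore the center of a ball in $\Omega$ carrying finitely many solutions such that
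\[
\max_\Theta|\nabla\Theta(x)\cdot e|\ge(1-\delta)|e|_x
\]
for all $x$ in the ball and all $e$. Finitely many of the concentric balls of half the radius cover $\Omega$ up to a set of arbitrarily small volume. The longest of the vectors $DF_K(0)(\hat v_i-\hat v_j)$, measured by $|\cdot|_{x_K}$, has length $\tau_K(1+O(h))$. We use saturation and the pigeonhole principle. For each large $k$ they yield a function $w=\chi e^{ik\Theta}$, with $(\chi,\Theta)$ taken from a fixed finite family and $\chi\in C_c^\infty(\Omega)$, and a set of elements of total volume $\gtrsim1$ on which $\chi=1$ and
\[
2\gamma_-(p+1)\le\osc\omega_K\le2p,\qquad\omega_K:=kDF_K(0)^\top\nabla\Theta(x_K).
\]
On these elements $w(F_K(x))=e^{ik\Theta(x_K)}e^{i\omega_K\cdot x}+O(kh^2)$, and $kh^2\lesssim k^{-1}\log^2k=o(k^{-\mu_+})$. Let $f$ be the difference between $w$ and its $L^2$-projection onto $\V$. Lemma~\ref{lem:lower} gives
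\[
\NN f\gtrsim k^{-\mu_+}.
\]

Let $u$ solve \eqref{eq:pde} with this source. If \eqref{eq:galerkin} is nonsingular, which we may assume, then $u_h=0$ because $f$ is orthogonal to $\V$. The eikonal equation implies $\NN{k^{-2}\Div(A\nabla w)+nw}\lesssim k^{-1}$. Since $w$ has compact support,
\[
\NN f^2=(f,w)=\fa(u,w)\lesssim k^{-1}\NN u,
\]
and thus $\NN f\lesssim k^{\mu_+-1}\NN u$. Define $u'\in\X$ by $\fb(u',\cdot)=(f,\cdot)$. Then $\NN{u'}_1\lesssim\NN f$, and $z=u-u'$ satisfies \eqref{eq:z} with $v=u'$. By \eqref{eq:approx},
\[
\dist(u,\V)\lesssim\NN f+k^{-\mu}\NN u\lesssim\big(k^{\mu_+-1}+k^{-\mu}\big)\NN{u-u_h}_1.
\]
Hence $\Cqo\gtrsim k^{\min\{\mu,1-\mu_+\}}$. Both $\mu$ and $\mu_+$ can be taken arbitrarily close to $\mu_0$, which proves the lower bound. The matching upper bound is Theorem~\ref{thm:main} with $M=1$.
\end{proof}

We can now return to \eqref{eq:MS}. Call a pair of positive numbers $(c_1,c_2)$ \emph{admissible} if, for every choice of the constants in \eqref{eq:mesh}, we have $\Cqo\lesssim1$ whenever $k\tau\le c_1p$ and $c_2\log k\le p\le k^{1/2}$.

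\begin{corollary}[The Melenk--Sauter constants]\label{cor:MS}
Let \eqref{eq:pde} be nontrapping. The pair $(c_1,c_2)$ is admissible if $c_1<2$ and $c_2I(c_1/2)>1$. It is not admissible if $c_1\ge2$, or if $c_1<2$ and $c_2I(c_1/2)<1$.
\end{corollary}

\begin{proof}
The first assertion is Theorem~\ref{thm:main} with $\gamma=c_1/2$ and $s=\frac13$. In the remaining cases there is $\gamma<\min\{1,c_1/2\}$ with $c_2I(\gamma)<1$, since $I$ is continuous and tends to $0$ at $1$. Fix a smooth triangulation of $\overline\Omega$ and order its vertices. Subdivide each reference simplex into $m^d$ simplices by Freudenthal's rule. The resulting meshes satisfy \eqref{eq:mesh} uniformly in $m$. In reference coordinates their elements are translates of finitely many shapes, scaled by $1/m$, and each shape asymptotically fills a fixed positive fraction of every open set. For each coarse element and each shape, $m\tau_K$ is a continuous function of the position, up to $O(1/m)$. Hence $m\tau$ converges to a positive limit, and the meshes are saturated. We take $p=\lceil c_2\log k\rceil$ and choose $m$ such that $k\tau/(2p)\to\gamma$. Then $\Cqo\to\infty$ by Theorem~\ref{thm:sharp}.
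\end{proof}

\begin{remark}
For a nontrapping problem the critical value of $c_2$ is $1/I(\gamma)$. It is approximately $9.6$, $3.8$ and $1.1$ for $4$, $5$ and $10$ points per wavelength, respectively. By Theorem~\ref{thm:main}, any $c_2$ above half of this value already guarantees unique solvability for large $k$. Letting $p$ grow faster than $\log k$ does not make resolutions below $\pi$ usable, since by Remark~\ref{rem:below} even the best approximation of a plane wave then fails to converge.
\end{remark}

\begin{remark}
The borderline case $c_2I(c_1/2)=1$ is not decided here, and we do not claim that the condition $c_2I(\gamma)>M$ is sharp when $M>1$. The constants $k_0$ and $C$ in Theorem~\ref{thm:main} are not explicit. Corners, discontinuous coefficients, perfectly matched layers and the pure $p$-version on a fixed mesh are not covered by our proofs.
\end{remark}

\end{document}
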